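\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\sX}{\mathsf X}
\newcommand{\sZ}{\mathsf Z}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Finite Geometries and Lie Algebras with Qudit Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Projective subspaces in the geometry of qubit operators span Lie algebras, as do some other configurations. We find all sets of basis elements which span a Lie algebra in a twisted group algebra of any finite group; this covers qudits of arbitrary and mixed dimensions. We then decide exactly when Hamiltonians $U+U^\dagger$, with $U$ a Weyl operator, are universal, provided no commutation phase is $\pm i$.
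\end{abstract}

\maketitle

\section{Introduction}

Sengupta \cite{Sen} showed that the basis monomials of a Clifford algebra form a projective space over $\Z_2$ in which every subspace spans a Lie algebra. The converse fails, because Rau's Desargues configurations \cite{Rau} span Lie algebras too. In this paper we replace the Clifford algebra by a twisted group algebra of an arbitrary finite group and determine \emph{all} sets of monomials which span a Lie algebra (Theorem \ref{T:span}). Each connected piece of such a set is a point, a subgroup with its radical removed, or a lift of a qubit geometry. We then study the Hermitian parts of qudit Weyl operators, with arbitrary phases. Suppose that their graph is connected, that no commutation phase is $\pm i$, and that not all are $\pm1$. We show that the Lie algebra they generate is reducible or is the full special linear, orthogonal or symplectic algebra, and we say when each case occurs (Theorem \ref{T:univ}).

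For qubits these questions are settled. Aguilar et al.\ \cite{ACEB} classified the Lie algebras generated by Pauli strings, Cuypers \cite{Cuy} derived the classification from Hall's work on cotriangular spaces \cite{Hall}, and Gargiulo et al.\ \cite{GHZ} treated it through transvection groups. Smith et al.\ \cite{SBN} give universality criteria and propose the extension to qudits as future work. For abelian groups our sets are essentially the finite root systems of Han, Lu and Yu \cite{HLY}, who classify those giving a simple Lie algebra with a grading that satisfies a maximality condition; see also \cite{HLL}. For qudits of one odd prime dimension, Corollary \ref{C:weyl} is close to the results of Brown and Humphries \cite{BH} on orbits of symplectic transvections. Our proof of Theorem \ref{T:span} needs neither a field nor commutativity of the group. The list of the qubit geometries is quoted from \cite{Hall}.

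\section{Geometries of Operator Bases}

A \emph{twisted group algebra} of a group $G$ is an associative complex algebra with a basis $(e_g)_{g\in G}$ such that $e_ge_h$ is a nonzero multiple of $e_{gh}$. The nonzero multiples of the $e_g$ form a group, whose elements we call \emph{monomials}. The \emph{radical} $R(K)$ of a subgroup $K\subset G$ consists of the $g\in K$ for which $e_g$ commutes with $e_h$ for all $h\in K$. The Clifford algebra on $m$ generators is an example, with $G=\Z_2^m$.

Our main example is a system of qudits, $\HH=\C^{d_1}\otimes\cdots\otimes\C^{d_N}$. On $\C^d$ put
$$\sX|k\rangle=|k+1\rangle,\qquad \sZ|k\rangle=e^{2\pi ik/d}|k\rangle\qquad(k\in\Z_d).$$
A \emph{Weyl operator} is a tensor product of matrices $\sX^a\sZ^b$, multiplied by a scalar of modulus one. Its exponents form its \emph{label} in $G=\Z_{d_1}^2\oplus\cdots\oplus\Z_{d_N}^2$, and $\End\HH$ is a twisted group algebra of this group. Nonscalar Weyl operators have trace zero. Any two Weyl operators satisfy $UV=qVU$ for a root of unity $q$, their \emph{commutation phase}.

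Two elements of a group are \emph{adjacent} if they do not commute. A subset $X$ is \emph{connected} if it has at least two elements and its adjacency graph is connected. It is \emph{closed} if $X=X^{-1}$ and $xy\in X$ for all adjacent $x,y\in X$. In the Clifford algebra, closure asks for the third point of a line only when the first two anticommute.

Accordingly, let $V$ be a finite vector space over $\Z_2$ with an alternating form $f$. Call $Y\subset V$ \emph{cotriangular} if $u+v\in Y$ whenever $u,v\in Y$ and $f(u,v)=1$; such triples $\{u,v,u+v\}$ are its lines. Suppose that $Y$ is connected by its lines, has more than one point, and has no two points with the same neighbors. The theorem of Shult and Hall \cite{Hall} says that $Y$ is then isomorphic to one of the following:
\begin{itemize}
\item the nonzero vectors of a nondegenerate symplectic space;
\item the nonsingular vectors of a quadratic space with nondegenerate polar form;
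\item the two-element subsets of a finite set, with lines $\{ij,jk,ik\}$.
\end{itemize}
The last geometry, for a five-element set, is the Desargues configuration.

\section{Finite Geometries from Twisted Group Algebras}

Let $X$ be a closed connected subset of any group, finite or not. Let $H$ be the group it generates, with center $Z(H)$, and write $g^w=w^{-1}gw$. Put
$$C=\{c\in Z(H):Xc=X\}.$$
Call a pair $x,y\in X$ \emph{defective} if $xy\notin X\cup Z(H)$. The members of a defective pair commute.

\begin{lemma}\label{L:basic}
{\rm(a)} If $x\in X$ is adjacent to $g\in H$, then $g$, $xg$, $gx$ are all in $X$ or all outside $X$. In particular $X$ is invariant under conjugation in $H$.

{\rm(b)} Two commuting elements of $X$ have a common neighbor in $X$.

{\rm(c)} If $c\in Z(H)$ and $xc\in X$ for one $x\in X$, then $c\in C$.

{\rm(d)} If there is no defective pair, then $X=H\setminus Z(H)$.
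\end{lemma}

\begin{proof}
For (a), multiply by $x^{\pm1}$. For (b), if a shortest path begins $x_0,x_1,x_2,x_3$, then $x_1x_2\in X$ is adjacent to $x_0$ and $x_3$, which is absurd. For (c), a neighbor $w\in X$ of $x$ has $wc=(wx^{-1})(xc)\in X$. Connectedness gives $Xc\subset X$, and inversion gives $Xc^{-1}\subset X$. In (d), part (c) shows that $XX\subset X\cup C$. Hence $X\cup C$ is a group, and so equals $H$. No element of $X$ is central.
\end{proof}

A defective pair covers $X$ by three centralizers, a situation which recalls Scorza's theorem on groups that are unions of three subgroups.

\begin{lemma}\label{L:def}
If $x,y$ is defective, there is a central involution $t\in H$ such that the conjugacy classes of $x$ and $y$ are $\{x,xt\}$ and $\{y,yt\}$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Put $g=xy$. If $w\in X$ is adjacent to both $x$ and $y$, then $wx$ and $wxy$ lie in $X$. Since $g\notin X$, Lemma \ref{L:basic}(a) forces $w$ to commute with $g$. Thus each element of $X$ commutes with exactly one of $x,y,g$, or with all three. Let $X_x,X_y,X_g$ be the sets of those commuting with only the indicated one. These sets are stable under inversion. By Lemma \ref{L:basic}(b), $X_g$ is nonempty. Since $g$ is not central, we may assume that $X_x$ is nonempty, exchanging $x$ and $y$ if necessary.

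\emph{Step 2.} Let $a\in X_x$ and $b\in X_g$. One of $a,ya\in X_x$, say $a'$, is adjacent to $b$. Then $a'b\in X$ commutes with neither $x$ nor $g$, so it commutes with $y$. Therefore $y^a=y^{b^{-1}}$. As $a$ and $b$ were arbitrary, all neighbors of $y$ in $X$ conjugate $y$ to one element $y'$. So do their inverses, and hence they interchange $y$ and $y'$. If $u\in X$ commutes with $y$, then $y'^u=y^{u^{-1}au}=y'$. Thus $\{y,y'\}$ is a conjugacy class. The element $t=y^{-1}y'\ne1$ is fixed by the elements of $H$ which commute with $y$, and inverted by the others.

\emph{Step 3.} Fix $a$ and $b$. The pair $x,a$ is also defective. Indeed, $ax$ is adjacent to $y$, and $ax\in X$ would give $ag\in X$ and then $g\in X$. From $g^b=g$ we get $x^b=xt^{-1}$. So every $b_k=by^k\in X$ conjugates $x$ to $xt^{-1}$. By Step 1 for the pair $x,a$, each $b_k$ commutes with $a$ or with $ax$; that is,
$$a^{b_k}\in\{a,at\}\qquad(k\in\Z).$$
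In particular $w=a^b$ satisfies $y^w=yt$, whence $w^y=wt^{-1}$ and $a^{b_k}=wt^{-k}$. It follows that $t^2=1$, and so $t$ is central.

\emph{Step 4.} Elements of $X_g$ conjugate $x$ to $xt$. So do elements of $X_y$, if there are any, by Step 2 with $x$ and $y$ exchanged. The remaining elements of $X$ fix $x$.
\end{proof}

\begin{prop}\label{P:group}
Either $X=H\setminus Z(H)$, or the commutator subgroup of $H$ has order two.
\end{prop}

\begin{proof}
Suppose that $X\neq H\setminus Z(H)$, and take $x,y,g,a,b,t$ as above. Since $yt\in X$, we have $t\in C$. Let $L$ be the preimage in $H$ of the center of $H/\langle t\rangle$. Lemma \ref{L:def}, applied to $x,y$ and to $x,a$, shows that $x,y,a\in L$. It suffices to prove $X\subset L$, so suppose otherwise.

For $u\in X\setminus L$ put $M_u=\{n\in L:un\in X\}$. Choose $v\in X$ which does not commute with $u$ modulo $t$, and let $n,n'\in M_u$. Computing modulo $t$, we find that
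$$(vu)(un')^{-1}\equiv vn'^{-1},\qquad (un)(vn'^{-1}),\qquad (unvn'^{-1})v^{-1}\equiv unn'^{-1}$$
are successively products of adjacent elements of $X$. Hence $M_u$ is a subgroup.

This subgroup contains every neighbor of $u$ in $X\cap L$. Suppose it contains $s\in X\cap L$, and let $s'\in X\cap L$ be adjacent to $s$. Then $s'$ is adjacent to $u$ or to $us$. So $s'$ or $ss'$ lies in $M_u$, and in both cases $s'\in M_u$. Thus $M_u$ contains every component of the graph on $X\cap L$ in which $u$ has a neighbor.

If $b\notin L$, take $u=b$. If $b\in L$, then the path $x,b,y,a$ lies in one component of $X\cap L$; by connectedness of $X$ we can take $u\in X\setminus L$ with a neighbor in it. In either case $x,y,a\in M_u$, so $u$, $ua$, $ug$, $uag$ all lie in $X$. Since $a$ is adjacent to $g$, so is one of $u,ua$. Lemma \ref{L:basic}(a) now gives $g\in X$, a contradiction.
\end{proof}

This yields our first main result. A set $P\subset G$ carries the adjacency graph of the monomials $e_g$, $g\in P$.

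\begin{theorem}\label{T:span}
Consider a twisted group algebra of a finite group $G$, and let $P\subset G$. The $e_g$ with $g\in P$ span a Lie algebra under the commutator if and only if every component $P_0$ of $P$ is of one of the following kinds:
\begin{enumerate}
\item[(i)] a single point;
\item[(ii)] $K\setminus R(K)$, where $K$ is the subgroup generated by $P_0$;
\item[(iii)] a lifted qubit geometry: the monomials over $P_0$ generate a group $H$ whose commutator subgroup has order two, and they form the full preimage of a cotriangular set in a $\Z_2$-vector space $H/C$. Here $C$ is central, and the alternating form records commutation.
\end{enumerate}
In {\rm(iii)} the cotriangular set can be taken from the list of Shult and Hall.
\end{theorem}

\begin{proof}
A nonzero commutator $[e_g,e_h]$ involves exactly the basis elements $e_{gh}$ and $e_{hg}$, which may coincide. So the span is a Lie algebra exactly when $gh\in P$ for all adjacent $g,h\in P$. Each of the three kinds has this property.

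Conversely, assume the property, and let $X$ be the set of monomials over a component with more than one point. If $x,y\in X$ are adjacent, then $x^ky^l\in X$ for $k\geq0$, $l=1$, and, when $x^k$ is adjacent to $y$, for all $l\ge1$. Since $x^{|G|}$ and $y^{|G|}$ are scalars, $x^{-1}\in X$. Thus $X$ is closed and connected. The first alternative of Proposition \ref{P:group} is (ii). In the second, commutators and squares are central. By Lemma \ref{L:basic}(a),(c), the group $C$ contains the commutator subgroup and all $x^2$ with $x\in X$. This gives (iii). Two elements of $X$ with the same neighbors differ by a central element, which lies in $C$, so the theorem of Shult and Hall applies.
\end{proof}

\begin{cor}\label{C:weyl}
Take a connected set of Weyl operators with some commutation phase different from $\pm1$, and let $K$ be the group generated by their labels. The complex Lie algebra they generate is spanned by the Weyl operators with labels in $K\setminus R(K)$. In particular it is $\fsl(\HH)$ if and only if $K=G$.
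\end{cor}

\begin{proof}
Nonzero iterated commutators are monomials with labels in $K$, and they form a connected set. The phase different from $\pm1$ excludes (iii).
\end{proof}

When all $d_j$ equal one odd prime, each component with more than one point is therefore the cone over a projective subspace with its radical deleted. In this sense the converse of Sengupta's proposition holds in every odd characteristic.

\section{Lie Algebras from Hermitian Parts}

A Weyl operator is in general not Hermitian, and a control field supplies only its Hermitian part. Let $U_1,\dots,U_m$ be a connected set of Weyl operators with $U_jU_k=q_{jk}U_kU_j$, and put
$$h_j=U_j+U_j^{-1}.$$
We assume that no $h_j$ is zero. Let $\g\subset\fsl(\HH)$ be the complex Lie algebra generated by the $h_j$. It is the complexification of the real Lie algebra generated by the $ih_j$, so the Hamiltonians are universal exactly when $\g=\fsl(\HH)$. Call the edge $jk$ \emph{strong} if $q_{jk}\ne\pm1$.

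\subsection*{Cosines}
Choose square roots $s_{jk}=s_{kj}^{-1}$ of the $q_{jk}$, with $s_{jj}=1$. For $a,b\in\Z^m$ put $s(a,b)=\prod_{j,k} s_{jk}^{a_jb_k}$ and $q(a,b)=s(a,b)^2$. Let $T$ be the twisted group algebra of $\Z^m$ with $w_aw_b=s(a,b)w_{a+b}$. Write $\delta_j$ for the standard basis of $\Z^m$. The elements $u_j=w_{\delta_j}$ and their inverses generate $T$, subject only to $u_ju_k=q_{jk}u_ku_j$. Hence there is a homomorphism $\pi:T\to\End\HH$ with $\pi(u_j)=U_j$. Put
$$c_a=w_a+w_{-a},\qquad W_a=\pi(w_a),\qquad C_a=\pi(c_a).$$
Each $C_a$ is Hermitian. With $s=s(a,b)$ and $q=s^2$, we have the familiar product-to-sum rule (see \cite{FFZ,FG}) and its consequence:
\begin{align}
c_ac_b&=s\,c_{a+b}+s^{-1}c_{a-b},\label{E:prod}\\
(q-q^{-1})c_{a+b}&=s\,c_ac_b-s^{-1}c_bc_a.\label{E:sum}
\end{align}

\begin{lemma}\label{L:two}
If $q=q(a,b)\neq\pm1$, the Lie algebra generated by $c_a$ and $c_b$ contains
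$$p_{k,l}=c_{ka+lb}-(-1)^{k+l}c_{ka-lb}$$
whenever $q^k\ne1$ or $q^l\ne1$.
\end{lemma}

\begin{proof}
By \eqref{E:prod},
\begin{align*}
[p_{k,l},c_b]&=(s^k-s^{-k})(p_{k,l+1}-p_{k,l-1}),\\
[c_a,p_{k,l}]&=(s^l-s^{-l})(p_{k+1,l}-p_{k-1,l}).
\end{align*}
So on a line where $k$ is fixed and $q^k\neq1$, or $l$ is fixed and $q^l\ne1$, two consecutive elements yield all the others. We start with $p_{1,0}=2c_a$ and $p_{0,1}=2c_b$. We obtain $p_{1,1}$ because $p_{1,-1}=-p_{1,1}$. This gives the lines $k=1$ and $l=1$. Since $p_{2,0}=p_{0,2}=0$, we next get the lines $k=2$ and $l=2$. Every required line now has two consecutive elements.
\end{proof}

Two cases can be settled at once.

\begin{prop}\label{P:easy}
{\rm(a)} If all $d_j$ are odd, then $\g$ is the span of the $C_a$ for which $q(a,\cdot)$ is not identically $1$.

{\rm(b)} Suppose that some $d_j>2$ and that the labels of the $U_j$ generate $G$. Let $D$ be an even common multiple of the dimensions. If $U_j^{2D}\ne I$ for all $j$, then $\g=\fsl(\HH)$.
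\end{prop}

\begin{proof}
(a) By \eqref{E:prod} the stated span is a Lie algebra, so it contains $\g$. Let $D$ be an odd common multiple of the dimensions. Changing the signs of the $s_{jk}$ or $U_j$ changes each $C_a$ by at most a sign, so we may take $s_{jk}^D=1$. Then $W_{Da+b}=\lambda(a)W_b$ for a character $\lambda$ of $\Z^m$, and
$$\pi(p_{D,1})=(\lambda(a)-\lambda(a)^{-1})(W_b-W_{-b}).$$
If some $\lambda(\delta_j)\ne\pm1$, this puts $U_k^{\pm1}$ in $\g$ for each neighbor $k$ of $j$. Then $\g$ contains the Hermitian part of every phase multiple of $U_k$, so the argument can be repeated from $k$. Thus $\g$ contains all the $U_k$, and Corollary \ref{C:weyl} applies. Otherwise we change signs to make $\lambda=1$. Then $\pi(p_{1,1}+p_{D+1,1})=2C_{a+b}$, so the monomials of $T$ over $\{a:C_a\in\g\}$ form a closed set. Apply Proposition \ref{P:group} to its component containing the $u_j$.

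(b) Write $U_j^D=\lambda I$, so that $\lambda^2\ne1$. If $j$ lies on a strong edge, then $p_{D+1,0}$ gives $\lambda U_j+\lambda^{-1}U_j^{-1}\in\g$, and hence $U_j\in\g$. If not, $U_j^2$ commutes with every $U_k$ and is scalar, so $h_j$ is a nonzero multiple of $U_j$. Apply Corollary \ref{C:weyl}.
\end{proof}

\subsection*{Spectra on conics}
For arbitrary phases in even dimensions, we recognize $\g$ from the joint spectrum of two of its elements.

\begin{lemma}\label{L:conic}
Let $\g\subset\fsl(\HH)$ be any irreducible Lie algebra, and let $x,y\in\g$ be commuting diagonalizable operators with joint spectrum $S\subset\C^2$. Suppose that $S$ is not collinear, that $|S|\neq4$, and that $S$ lies on a conic whose quadratic part is nondegenerate. Then $x,y$ lie in one simple ideal $\g_1$ of $\g$. In the corresponding factorization $\HH=\HH_1\otimes\HH_2$, this ideal is $\fsl(\HH_1)$, $\fso(\HH_1)$ or $\fsp(\HH_1)$.
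\end{lemma}

\begin{proof}
The algebra $\g$ is semisimple. Take a Cartan subalgebra $\mathfrak h$ containing $x,y$, and let $\Omega\subset\mathfrak h^*$ be the set of weights of $\HH$. Pull the conic back along the surjection $\mu\mapsto(\mu(x),\mu(y))$. We get a polynomial vanishing on $\Omega$, whose quadratic part is a symmetric bilinear form $B$ of rank two. The radical of $B$ is the annihilator of $x$ and $y$. Taking second differences,
\begin{equation}\label{E:par}
\mu,\ \mu+\alpha,\ \mu+\beta,\ \mu+\alpha+\beta\in\Omega\quad\Longrightarrow\quad B(\alpha,\beta)=0.
\end{equation}
We shall also use the following observation.

$(*)$ \emph{We cannot have $B=b_1t_1^2+b_2t_2^2$ with linear forms $t_1,t_2$ such that $(t_1,t_2)(\Omega)$ is a Cartesian product.}

Indeed, $t_1,t_2$ would be coordinates on the plane in which the conic reads $f_1(t_1)+f_2(t_2)=0$, with $f_1,f_2$ of degree two. Each $t_i$ would take at most two values on $S$, so $S$ would be collinear or have four points.

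If $\g$ is a sum of two ideals, then $\Omega$ is a product, and \eqref{E:par} makes $B$ an orthogonal sum. By $(*)$ one summand vanishes. Hence $x,y$ lie in one simple ideal, and we may assume that $\g$ is simple. Let $\lambda$ be the highest weight.

If $\langle\lambda,\alpha^\vee\rangle\ge2$ for a root $\alpha$, then \eqref{E:par} and the Weyl invariance of $\Omega$ give $B(\beta,\beta)=0$ for all roots $\beta$ of that length. A quadratic form which vanishes on an irreducible root system vanishes on its span; to see this, use the sums of simple roots along paths in the Dynkin diagram. If the inequality held for the highest root, it would hold for the highest short root too, and $B$ would vanish. So $\lambda$ takes the value $1$ on the coroot of the highest root.

The weights with this property can be read from the tables in \cite{Bou}. We set aside the defining modules of the classical algebras and their duals, including those arising from $B_2=C_2$, $A_3=D_3$ and triality. Four cases remain.

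\emph{The modules of dimension $7$ for $G_2$ and $26$ for $F_4$, and the higher fundamental modules of $C_n$, $n\ge3$.} Here $\langle\lambda,\alpha^\vee\rangle=2$ for a short root. The short roots form an irreducible system of full rank, so $B=0$.

\emph{Spin modules of $B_n$, $n\geq3$, and half-spin modules of $D_n$, $n\ge5$.} The weights have coordinates $t_i=\pm\frac12$ in the usual basis $(\epsilon_i)$. Use \eqref{E:par} with sides $\epsilon_i,\epsilon_j$ for $B_n$, and with sides $\epsilon_i\pm\epsilon_k$, $\epsilon_j\pm\epsilon_l$ for $D_n$, all indices being distinct. It follows that $B$ is diagonal. Any two coordinates take all four pairs of values, contrary to $(*)$.

\emph{The modules $\Lambda^p\C^n$ of $\fsl_n$, with $2\le p\le n-2$ and $n\ge5$.} Extend $B$ from the hyperplane $\sum t_i=0$ to a symmetric matrix. By \eqref{E:par}, $B_{ik}+B_{jl}=B_{il}+B_{jk}$ for distinct indices. So $\beta_i=(B_{ij}+B_{ik}-B_{jk})/2$ depends only on $i$, and $B_{ij}=\beta_i+\beta_j$ for $i\neq j$. On the hyperplane we therefore have $B=\sum b_it_i^2$. Some $b_i$ vanishes, since otherwise the rank is at least $n-2\geq 3$. The other $t_j$ are coordinates on the hyperplane, so exactly two coefficients are nonzero. This again contradicts $(*)$.

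\emph{The modules of dimension $27$ for $E_6$ and $56$ for $E_7$.} They contain a half-spin module of $D_5$, so \eqref{E:par} applies to some pair of orthogonal roots. The roots orthogonal to a root $\alpha$ form a system $A_5$ or $D_6$ spanning $\alpha^\perp$. Hence the Weyl group is transitive on orthogonal pairs, and $B(\alpha,\alpha^\perp)=0$ for every root $\alpha$. Thus $B$ is a multiple of the invariant form and cannot have rank two.
\end{proof}

\begin{lemma}\label{L:three}
Suppose that there is a strong edge and that no $q_{jk}$ is $\pm i$. If $\g$ is irreducible, then it is $\fsl(\HH)$, $\fso(\HH)$ or $\fsp(\HH)$.
\end{lemma}

\begin{proof}
\emph{Step 1: one strong edge.} Let $12$ be strong and let $r$ be the order of $q_{12}$, so $r=3$ or $r\ge5$. Let $T_0$ be the span of the $w_{k,l}=w_{k\delta_1+l\delta_2}$. Its irreducible representations have dimension $r$, and $u_1^r,u_2^r$ are central in it. It has an automorphism $\theta$ and an anti-automorphism $\tau$ given by
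$$\theta w_{k,l}=w_{-k,-l},\qquad \tau w_{k,l}=(-1)^{k+l}w_{k,-l}.$$
The group $\Delta=\{1,\theta,-\tau,-\theta\tau\}$ acts by Lie automorphisms, and the sum of the four images of $w_{k,l}$ is $p_{k,l}$. The noncentral $w_{k,l}$ span $[T_0,T_0]$. By Lemma \ref{L:two}, $\pi$ therefore maps $[T_0,T_0]^\Delta$ into $\g$.

Take the kernels of the irreducible constituents of $T_0$ on $\HH$, together with their images under $\Delta$, and divide $T_0$ by their intersection. The quotient is a sum of blocks $M_r(\C)$ permuted by $\Delta$, and $\pi|_{T_0}$ factors through it. Each orbit of blocks has a member occurring in $\HH$. Let $\kk$ consist of the $\Delta$-fixed elements which are traceless in every block. By averaging,
$$h_1,h_2\in\pi(\kk)\subset\g.$$

The algebra $\kk$ has one summand for each orbit, namely the part of one block $\fsl_r$ fixed by its stabilizer. The associative automorphisms in the stabilizer fix an algebra $M_k\oplus M_l$ with $k+l=r$, where $l=0$ is allowed. If the stabilizer contains neither $-\tau$ nor $-\theta\tau$, the summand is the traceless part of this algebra. Otherwise $r$ is even, because $\tau u_1=-u_1$ and $\theta\tau u_2=-u_2$; so $r\ge6$. If the anti-automorphism preserves $M_k$ and $M_l$, the summand is a sum of orthogonal or symplectic algebras in them, of total rank $\lfloor k/2\rfloor+\lfloor l/2\rfloor\ge2$. If it exchanges them, the summand is $\{\diag(z,-z^{\mathsf T}):z\in M_{r/2}\}$.

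In suitable bases, then, $\kk$ is reductive with a Cartan subalgebra spanned by elements that equal $E_{ii}-E_{jj}$ in one block and vanish outside its orbit. For summands of the first type all pairs $\{i,j\}$ occur. For the others there are at least two pairs, and they are mutually disjoint.

\emph{Step 2: locating $\kk$.} Take two of these spanning elements which belong to different orbits, or which belong to one orbit and have disjoint index pairs. Their joint spectrum on $\HH$ is
$$\{(0,0),(\pm1,0),(0,\pm1)\},$$
which lies on the conic $\xi\eta=0$. By Lemma \ref{L:conic} their images lie in a common simple ideal. If there are several orbits, or if $r\ge5$, chains of such pairs link all the spanning elements. If there is one orbit and $r=3$, the Cartan subalgebra is spanned by $\diag(1,0,-1)$ and $\diag(0,1,-1)$. Their joint spectrum is $\{(1,0),(0,1),(-1,-1)\}$, its negative, or the union of the two. It lies on $\xi^2-\xi\eta+\eta^2=1$, so Lemma \ref{L:conic} applies again.

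In all cases the Cartan subalgebra maps into one simple ideal $\g_1$, of the form stated in that lemma. An ideal of $\kk$ containing a Cartan subalgebra is all of $\kk$. Hence $h_1\in\g_1$.

\emph{Step 3: propagation.} Let $A=h_j\in\g_1$, let $k$ be a neighbor of $j$, and put $c=q_{jk}+q_{jk}^{-1}\ne2$. Expanding both sides verifies the Askey--Wilson relation (compare \cite{Zh})
$$A^2h_k-c\,Ah_kA+h_kA^2=(4-c^2)h_k.$$
Write $h_k=h'\otimes I+I\otimes h''$ on $\HH_1\otimes\HH_2$, with $h''$ traceless. If $h''\ne0$, the terms involving it give $A^2=2+c$, that is, $U_j^2+U_j^{-2}=c$. If $q_{jk}=-1$, this says that $A=0$. If the edge is strong, then $U_j^{\pm2}$ are traceless, so $c=0$ and $q_{jk}=\pm i$. Both are excluded, and so $h_k\in\g_1$. By connectedness $\g=\g_1$, and by irreducibility $\HH=\HH_1$.
\end{proof}

\subsection*{The criterion}
It remains to tell the cases apart. A \emph{sign automorphism} is an automorphism of $\End\HH$ with $U_j\mapsto U_j^{\varepsilon_j}$ for some signs $\varepsilon_j=\pm1$. A \emph{sign anti-automorphism} is a complex-linear anti-automorphism with $U_j\mapsto-U_j^{\varepsilon_j}$. For given signs, existence amounts to preserving the commutation relations and the values of those products of the $U_j$ which are scalar. It can thus be checked from labels and phases alone.

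\begin{theorem}\label{T:univ}
Let $\HH$ be a system of qudits, not all qubits. Let $U_1,\dots,U_m$ be a connected set of Weyl operators whose labels generate $G$, with all $h_j\neq0$ and no commutation phase equal to $\pm i$.
\begin{enumerate}
\item[(i)] The algebra $\g$ is reducible if and only if there is a sign automorphism other than the identity.
\item[(ii)] If $\g$ is irreducible and there is a sign anti-automorphism, then $\g$ is $\fso(\HH)$ or $\fsp(\HH)$.
\item[(iii)] In every other case $\g=\fsl(\HH)$.
\end{enumerate}
\end{theorem}

Once zero and scalar Hamiltonians are discarded, connectedness and generation of $G$ are necessary for universality. The condition on $\pm i$ is automatic when no $d_j$ is divisible by $4$. For such systems the theorem therefore decides universality for every family of Weyl Hamiltonians.

\begin{proof}
Since the labels generate $G$, the map $\pi$ is onto and there is a strong edge. For each component $J$ of the graph of strong edges, isolated vertices included, there is an automorphism of $T$ inverting the $u_j$ with $j\in J$ and fixing the others. Let $\Gamma$ be the group these generate.

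\emph{Step 1: the unital associative algebra $\mathcal A$ generated by the $c_{\delta_j}$ is $T^\Gamma$.} The fixed algebra is spanned by products, over the components $J$, of elements $c_a$ with $a\in\Z^J$. So it suffices to show that these $c_a$ lie in $\mathcal A$. For $|J|=1$ they are polynomials in $c_{\delta_j}$. For $|J|>1$, equation \eqref{E:sum} shows that $\{a\in\Z^J:c_a\in\mathcal A\}$ is closed under adding pairs with $q(a,b)^2\ne1$. Apply Proposition \ref{P:group} to the monomials of the twisted group algebra of $\Z^J$ defined by $s^2$. Its commutation phases on strong edges are $q_{jk}^2\ne\pm1$. So $c_a\in\mathcal A$ for all $a$ outside the subgroup $R=\{a\in\Z^J:q(a,\cdot)^2=1\text{ on }\Z^J\}$. For $a\in R$ and $j\in J$, neither $a+\delta_j$ nor $a+2\delta_j$ lies in $R$. Expanding $c_{a+\delta_j}c_{\delta_j}$ by \eqref{E:prod} gives $c_a\in\mathcal A$.

\emph{Step 2: proof of} (i). A nonidentity sign automorphism is conjugation by a nonscalar operator commuting with every $h_j$, so it makes $\g$ reducible. Suppose there is none. Then for each $\gamma\in\Gamma$, either $\pi\gamma=\pi$, or the maximal ideals $\ker\pi\gamma$ and $\ker\pi$ differ. By the Chinese remainder theorem there is an $f\in T$ with any prescribed value $\pi(f)$, and with $\pi\gamma(f)=0$ whenever $\pi\gamma\ne\pi$. The element $F=\sum_\gamma\gamma f$ lies in $\mathcal A$, and $\pi(F)$ is a positive multiple of $\pi(f)$. Hence $\pi(\mathcal A)=\End\HH$, and $\g$ is irreducible.

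From now on $\g$ is irreducible. A sign anti-automorphism acts as $-1$ on $\g$. No anti-automorphism does so on $\fsl_n$ for $n\ge3$, since anti-automorphisms preserve spectra. So Lemma \ref{L:three} gives (ii). For (iii), suppose that $\g$ is orthogonal or symplectic. Then some anti-automorphism $\sigma$ has $\sigma(h_j)=-h_j$ for all $j$, and we must produce a sign anti-automorphism.

\emph{Step 3: the strong edges form a bipartite graph.} Otherwise let $1,2,\dots,n$ be a shortest odd cycle of strong edges; it has no strong chord. Put
$$a_k=\delta_1+\delta_2+\dots+\delta_k,\qquad a_k'=\delta_1-\delta_2+\dots+(-1)^{k-1}\delta_k.$$
For $k\le n-2$, the phases $q(a_k,\delta_{k+1})$ and $q(a'_k,(-1)^k\delta_{k+1})$ are mutually inverse and differ from $\pm1$. Induction using \eqref{E:sum} gives $\sigma(C_{a_k})=\pm C_{a'_k}$ for $k\le n-1$.

Let $b=\delta_n$, and let $a$ be $a_{n-1}$ or $a'_{n-1}$. The operators $W_{2a}$, $W_{2b}$, $W_{4b}$ do not commute with $U_1$, so they are nonscalar. The first two facts and \eqref{E:prod} give $\tr(C_{a+b}C_{a-b})=0$. The third shows that $C_{a+b}$ and $C_{a-b}$ are not both zero. By \eqref{E:prod} again,
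$$\operatorname{Re}q(a,b)=\frac{\operatorname{Re}\tr(C_aC_bC_aC_b)}{\tr(C_a^2C_b^2)},$$
the denominator being $\tr C_{a+b}^2+\tr C_{a-b}^2>0$. As $\sigma$ preserves traces, both choices of $a$ give the same value. Cancelling a common sign, we find that $q_{1n}q_{n-1,n}$ and $q_{1n}q_{n-1,n}^{-1}$ have the same real part. This is impossible, because neither $q_{1n}$ nor $q_{n-1,n}$ is real.

\emph{Step 4.} Choose signs $\varepsilon_j$ which are opposite at the two ends of each strong edge. Then $u_j\mapsto-u_j^{\varepsilon_j}$ defines an anti-automorphism $\rho$ of $T$. The surjective homomorphism $\pi'=\sigma^{-1}\pi\rho$ agrees with $\pi$ on the $c_{\delta_j}$, and hence on $T^\Gamma$. Suppose that $\ker\pi'\gamma\neq\ker\pi$ for all $\gamma\in\Gamma$. In Step 2 we could then take $\pi(f)=I$ and also require $\pi'\gamma(f)=0$ for all $\gamma$. This would give $\pi(F)\ne0=\pi'(F)$, a contradiction. So some $\rho\gamma$ preserves $\ker\pi$, and it descends to a sign anti-automorphism.
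\end{proof}

All the cases occur on one qudit of dimension $d\geq3$, $d\ne4$. Take $U_1=\sX$ and $U_2=e^{i\phi}\sZ$. If $e^{2id\phi}=1$, inverting both is a sign automorphism, and $\g$ is reducible. Otherwise $\g$ is irreducible. For odd $d$ the relation $\sX^d=I$ rules out a sign anti-automorphism, so $\g=\fsl_d$. For even $d$ there is one, namely transposition followed by conjugation with $\sX^{d/2}\sZ^{d/2}$. This matrix is symmetric if $4\mid d$ and skew-symmetric otherwise, so $\g$ is $\fso_d$ or $\fsp_d$ respectively.

Proposition \ref{P:easy}(b) also gives the least number of universal Weyl Hamiltonians on $N$ qudits of a common dimension $d\ge3$. It is $2N$: fewer labels cannot generate $G$, and generic phase multiples of the operators $\sZ_1$, $\sX_j$, $\sZ_j\sZ_{j+1}^{-1}$ suffice. For $N\geq2$ qubits the minimum is $2N+1$ \cite{SCSN}.

The phases $\pm i$ cannot be admitted in Theorem \ref{T:univ}. For $d=4$ take the operators just listed, without extra phases, together with $i\sZ_1$. Under Suzuki's identification of the four-state clock model with two Ising models \cite{Suz}, their Hermitian parts are, up to sign,
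$$z_1\pm z_1',\qquad x_j+x_j',\qquad z_jz_{j+1}+z_j'z_{j+1}',$$
where $x_j,z_j$ and $x_j',z_j'$ are Pauli matrices on two chains of qubits. Successive double commutators separate the two chains. We obtain $\fso_{2N+1}\oplus\fso_{2N+1}$, acting irreducibly on a product of two spin modules. So the free-fermion algebras familiar from qubits reappear at the phase $i$.

Two questions are left open. We have not decided universality for families which have a commutation phase $\pm i$ and also fail the hypothesis of Proposition \ref{P:easy}(b). Nor have we identified $\g$ in the reducible case when some dimension is even.

\end{document}
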